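# Packing dijoins in chordal digraphs with one flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cornuéjols, Liu and Ravi proved that in a weighted digraph whose underlying graph is chordal, the minimum weight $\tau$ of a dicut equals the maximum size of a packing of dijoins. We give a short, self-contained proof. After contracting strong components, let $b(v)$ be the number of components of the out-neighbourhood of $v$ minus the number of components of its in-neighbourhood. A flow with net outflows $\tau b$ exists. It splits into $\tau$ flows with net outflows $b$, and their positive supports are the required dijoins. The argument also recovers the known strongly polynomial bounds and extends to a larger class of digraphs.

## 1. Introduction

Let $D=(V,A)$ be a finite digraph with underlying undirected graph $G$. Parallel and opposite arcs are allowed, and loops are ignored. For $U\subseteq V$, let $\delta^+(U)$ and $\delta^-(U)$ be the sets of arcs leaving and entering $U$. Call $U$ *closed* if $\delta^-(U)=\emptyset$.

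A *dicut* is a set $\delta^+(U)$ with $U$ closed and $\emptyset\ne U\ne V$. A *dijoin* is a set of arcs that meets every dicut. Given weights $w\in\mathbb Z_{\ge0}^A$, a *packing* is a list of dijoins in which each arc $e$ is used at most $w(e)$ times. A graph is *chordal* if it has no chordless cycle of length at least four.

**Theorem 1** (Cornuéjols, Liu and Ravi [4]). *Suppose that $G$ is chordal, $w\in\mathbb Z_{\ge 0}^A$, and $\tau$ is a positive integer. If every dicut has weight at least $\tau$, then there is a packing of $\tau$ dijoins.*

The size of a packing is at most the weight of any dicut. So the theorem says that the minimum weight of a dicut equals the maximum size of a packing.

**Previous results.** Edmonds and Giles [5] conjectured this equality for all digraphs, and Schrijver [10] gave a counterexample. The equality holds for source-sink connected digraphs (Schrijver [11], Feofiloff and Younger [6]) and for series-parallel underlying graphs (Lee and Wakabayashi [8]). Abdi, Cornuéjols and Zlatin [2] proved further cases.

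The only earlier proof of Theorem 1 that I know is the one in [4]. It deletes a simplicial vertex, which exists by Dirac's theorem, and shows that no new dicuts arise. It then uses a bipartite matching to transfer the deleted weights to the neighbouring clique, and checks that all dicuts still have weight at least $\tau$. Finally it lifts a packing back from the smaller digraph in two cases, one of which needs a further capacity count. That paper also finds a packing with at most $m-n+2$ distinct dijoins in time $O(m^2+n)$, where $n=|V|$ and $m=|A|$.

**What is new.** The main contribution is the proof in Section 2. It uses no simplicial vertices, weight transfer, lifting of packings or case analysis. It rests on one counting identity, Lemma 2, which follows directly from the definition of chordality and does not involve the weights. The only other ingredients are two textbook facts about flows, whose short proofs are included.

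Sections 3 and 4 are not needed for Theorem 1. Section 3 recovers the algorithmic bounds of [4]. Section 4 extends the theorem to digraphs in which every chordless cycle has at most one sink, and to their transitive closures. To my knowledge this extension is also new.

**Borrowed ideas.** Choosing the net outflows first and then realizing them by a flow is a strategy used by Abdi, Cornuéjols and Zambelli [1]. The splitting of a flow is the standard integer decomposition argument of Baum and Trotter [3]. Lemma 2 was suggested by the familiar fact that the number of components of a chordal graph is the Euler characteristic of its clique complex.

## 2. The proof

For a vector $f$ and a set $S$, write $f(S)=\sum_{s\in S}f(s)$. A *flow* is any vector $x\in\mathbb R^A$. **Negative entries are allowed.** Its net outflow at $v$ is
$$\partial x(v)=x(\delta^+(v))-x(\delta^-(v)).$$
Thus $\partial x(U)=x(\delta^+(U))$ for closed $U$. To *push* flow along an undirected path or cycle is to increase it on forward arcs and decrease it by the same amount on backward arcs.

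### Two textbook facts

Both facts hold in every digraph; see [7] and [12, Chapter 11].

**Feasibility.** *Let $d\in\mathbb Z^V$ satisfy $d(V)=0$ and $d(U)\le w(\delta^+(U))$ for all closed $U$. Then some integer flow $x\le w$ has $\partial x=d$.*

*Proof.* Choose an integer flow $x\le w$ minimizing $\sum_v|\partial x(v)-d(v)|$. If the sum is positive, some $s$ has $\partial x(s)<d(s)$. Let $U$ be the set of vertices reachable from $s$, using any arcs backward and arcs with $x(e)<w(e)$ forward. Then $U$ is closed and $\partial x(U)=w(\delta^+(U))\ge d(U)$, so some $t\in U$ has $\partial x(t)>d(t)$. Pushing one unit from $s$ to $t$ lowers the sum, a contradiction. ∎

**Rounding.** *If $\partial x$ is integral, then the entries of $x$ can be rounded, each to its floor or ceiling, without changing $\partial x$.*

*Proof.* No vertex meets exactly one arc with a nonintegral value. So these arcs, if there are any, contain an undirected cycle. Push flow around it until one of its values first becomes integral, and repeat. ∎

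### The counting identity

For $X\subseteq V$, let $c(X)$ be the number of components of $G[X]$, with $c(\emptyset)=0$. Let $N^+(v)$ and $N^-(v)$ be the sets of out-neighbours and in-neighbours of $v$. Define
$$b(v)=c(N^+(v))-c(N^-(v)).$$

**Lemma 2.** *If $D$ is acyclic and $G$ is connected and chordal, then*
$$b(U)=c(U)+c(V\setminus U)-1\qquad\text{for every closed }U.\tag{1}$$

*Proof.* Build $U$ one vertex at a time, in topological order. When $v$ is added to the current set $X$, its neighbours in $X$ are exactly $N^-(v)$.

Distinct components of $G[N^-(v)]$ lie in distinct components of $G[X]$. Otherwise a shortest path in $G[X]$ joining two of them would form, with $v$, a chordless cycle of length at least four. So adding $v$ changes the number of components by $1-c(N^-(v))$, and
$$c(U)=\sum_{v\in U}\bigl(1-c(N^-(v))\bigr).$$
Both $V$ and $V\setminus U$ are closed in the reverse digraph. Applying the same formula to them gives
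$$1-c(V\setminus U)=c(V)-c(V\setminus U)=\sum_{v\in U}\bigl(1-c(N^+(v))\bigr).$$
Subtract the second equation from the first. ∎

### Proof of Theorem 1

The graph $G$ is connected, since otherwise the empty set would be a dicut.

We may assume that $D$ is acyclic. Indeed, contracting a strong component $K$, while keeping parallel arcs, does not change the dicuts. It also preserves chordality: a chordless cycle of length at least four through the new vertex lifts to such a cycle in $G$, by joining its two neighbours on the cycle with a shortest path through $K$.

So (1) holds. In particular, $b(V)=0$, and $b(U)\ge1$ for every closed $U$ with $\emptyset\ne U\ne V$.

**Step 1: there is an integer flow $x\le w$ with $\partial x=\tau b$.**

By Feasibility, it suffices to show that $\tau b(U)\le w(\delta^+(U))$ for every closed $U$. The components of $G[U]$ are closed, and both sides are additive over them. So we may assume that $c(U)=1$, and then $b(U)=c(V\setminus U)$ by (1).

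For each component of $G-U$, the arcs entering that component form a dicut. These $b(U)$ dicuts partition $\delta^+(U)$, and each has weight at least $\tau$. This proves the inequality.

**Step 2: split $x$ into $\tau$ dijoins.**

Round $x/\tau$ to an integer flow $y_1$ with $\partial y_1=b$. Each $y_1(e)$ lies between the integers $0$ and $x(e)$, because $x(e)/\tau$ does. Repeat with $x-y_1$ and $\tau-1$, and so on. This gives integer flows with
$$x=y_1+\dots+y_\tau,\qquad \partial y_i=b,$$
where every $y_i(e)$ lies between $0$ and $x(e)$. Put
$$J_i=\{e\in A: y_i(e)>0\}.$$
Every dicut $\delta^+(U)$ satisfies $y_i(\delta^+(U))=b(U)\ge1$, so it meets $J_i$. Each arc $e$ lies in at most $\max\{x(e),0\}\le w(e)$ of the sets $J_i$. Hence $J_1,\dots,J_\tau$ is a packing of dijoins. ∎

## 3. The strongly polynomial algorithm

As in [4], the input includes $\tau$, and the output lists dijoins with multiplicities. The only change to the proof is that Step 2 subtracts many copies of a rounded flow at once. For the running time we use the result that a maximum flow can be found in time $O(nm)$ [9].

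**Proposition 3.** *The packing in Theorem 1 can be found in strongly polynomial time $O(m^2+n)$, with at most $m-n+2$ distinct dijoins.*

*Proof.* Contracting strong components does not increase $m-n$. The vector $b$ can then be computed in time $O(nm)$.

Step 1 is one maximum flow computation, with supplies and demands $\tau b$. Give each arc $e$ capacity $w(e)$, add a reverse arc of unlimited capacity, and let $x(e)$ be the net flow. The total supply is at most $\tau m$, so all capacities may be truncated at $\tau m$. Then $|x(e)/\tau|\le m$, and these quotients' integer parts can be found by binary search.

For Step 2, maintain an integer flow $x$ with $\partial x=kb$, starting with $k=\tau$. In each round, take a rounding $y$ of $x/k$ with $\partial y=b$, and put
$$k'=\|x-ky\|_\infty<k,\qquad x'=x-(k-k')y.$$
Output the dijoin $\{e:y(e)>0\}$ with multiplicity $k-k'$. Stop if $k'=0$. Otherwise continue with $x'$ and $k'$, which satisfy
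$$\frac{x'}{k'}=y+\frac{x-ky}{\|x-ky\|_\infty}.\tag{2}$$

*Correctness.* By (2), each entry of $x'/k'$ lies between the floor and ceiling of the corresponding entry of $x/k$. So $y(e)$ and $x'(e)$ never have opposite signs, and both lie between $0$ and $x(e)$. The output is therefore a packing of $\tau$ dijoins, as in Step 2.

*Number of rounds.* Let $F$ be the set of arcs on which $x/k$ is nonintegral. The undirected multigraph $(V,F)$ has no bridge, because the net flow of $x/k$ across every cut is an integer. By (2), each round but the last removes at least one arc from $F$ and adds none. It thus lowers the dimension of the cycle space of $(V,F)$. That dimension starts at no more than $m-n+1$, so there are at most $m-n+2$ rounds.

*Time.* The first rounding takes time $O(m^2)$, by the proof of Rounding. Each later one is obtained by repairing the previous $y$, as follows.

The flow $g=x'/k'-y$ satisfies $\partial g=0$ and $\|g\|_\infty\le1$. The arcs needing repair are those with $|g(e)|=1$, which are exactly the arcs that have just left $F$. Since $\partial g=0$, any such arc lies on a cycle whose forward arcs have $g>0$ and whose backward arcs have $g<0$. Find this cycle in time $O(m)$, push one unit of $y$ around it, and update $g$. All arcs of the cycle now have $|g|<1$, and the others are unchanged. Each arc leaves $F$ at most once, so all repairs together take time $O(m^2)$.

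Since $G$ is connected, $n\le m+1$, and the stated bound follows. ∎

## 4. Beyond chordal digraphs

Consider a cycle of $D$, not necessarily directed. A *sink* of the cycle is a vertex entered by both of its arcs on the cycle. A cycle with two sinks has length at least four, so the next theorem contains Theorem 1.

**Theorem 4.** *Suppose that every chordless cycle of $D$ has at most one sink. Let $D'$ be any digraph on $V$ with the same reachability relation as $D$. For all nonnegative integer weights on $D'$, if every dicut has weight at least the positive integer $\tau$, then there is a packing of $\tau$ dijoins.*

*Proof.* Steps 1 and 2 use only the existence of an integer vector $b$ satisfying (1). We construct one.

The two digraphs have the same closed sets and strong components, and their underlying graphs are connected as before. Contracting a strong component $K$ of $D$ preserves the hypothesis. Indeed, all arcs between $K$ and a given outside vertex have the same direction. So lifting a chordless cycle as in Section 2 only inserts arcs into its cyclic sequence of directions, which cannot reduce the number of sinks. We may therefore assume that both digraphs are acyclic.

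Let $P^-(v)$ be the set of vertices other than $v$ that can reach $v$. Let $P^+(v)$ be the set of vertices other than $v$ that $v$ can reach. Put
$$b(v)=c(P^+(v))-c(P^-(v)).$$
Repeat the proof of Lemma 2 in $D$, with $P^\pm$ in place of $N^\pm$. When $v$ is added to $X$, we have $N^-(v)\subseteq P^-(v)\subseteq X$, and every component of $G[P^-(v)]$ meets $N^-(v)$. We need only check that distinct components of $G[P^-(v)]$ lie in distinct components of $G[X]$.

If not, take a shortest path in $G[X]$ joining two vertices of $N^-(v)$ that lie in different components of $G[P^-(v)]$. With $v$ it forms a chordless cycle in which $v$ is a sink, and hence the only sink. Following the arcs of this cycle from any of its vertices leads to $v$. So the whole path lies in $P^-(v)$, a contradiction.

A cycle has as many sources as sinks, so the same argument applies to the reverse digraph. This proves (1) for $D$.

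Finally, let $U$ be closed. A directed path with both ends in $U$ stays in $U$, and likewise for $V\setminus U$. Each arc of $D$ or $D'$ corresponds to a directed path in the other digraph. Hence $c(U)$ and $c(V\setminus U)$ are the same in both, and (1) holds for $D'$. ∎

Theorem 4 covers digraphs with no simplicial vertex. For example, orient a star with two arcs entering its centre and two leaving it. Its transitive closure is a wheel whose rim is a chordless four-cycle.

The method does not settle the conjecture in [4] on graphs with no chordless cycle of length more than five. For $K_{2,3}$ with all arcs directed from one side to the other, (1) would force $b=1$ at each source and $b=-1$ at each sink, contradicting $b(V)=0$.
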